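\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sExt}{{\mathcal E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Linear Equations for Curves on a Double Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

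\begin{abstract}
Nollet and Schlesinger proved that a locally Cohen-Macaulay curve $C$ on
a doubled smooth surface can be moved along with a general deformation
of its residual curve $R$, provided that a certain first cohomology
group is zero. We give a short proof by counting the unknowns and the
equations in a linear system with variable coefficients. The count also
applies when the group is not zero: its dimension bounds the number of
conditions that $R$ must satisfy for $C$ to follow it.
\end{abstract}

\maketitle

\section{Introduction}

A nonreduced space curve $C$ may lie on no smooth surface and yet lie on
the double $X=2F$ of one. To deform it, one can cut it into pieces that
do lie on $F$ and try to move these. Hartshorne and Schlesinger
\cite{HS} did so when $F$ is a plane: the intersection $C\cap F$ is
described by a divisor $P$ and a finite scheme $Z$, and what is left of
$C$ is a second divisor $R$. Nollet and Schlesinger \cite{NS} extended
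the method to any smooth projective surface, with a view to their
classification of space curves of degree four \cite{NS4}. Their main
result \cite[Theorem 3.10]{NS} is that $C$ follows a general
deformation of $R$ whenever $H^1(\cO_R(Z+P-F))=0$.

Their proof, the only earlier one known to us, passes through the
Hilbert scheme of flags $Z\subset R\subset P$. They show that $Z$ is
Gorenstein, identify the ideal of $P$ in $C$ with a reflexive sheaf on
$R$, and classify curves by surjections onto that sheaf. Base change for
$\sExt$ sheaves and a representability argument then exhibit the curves
as an open subset of an affine bundle over an open set of flags.
Finally they study the components of the flag scheme, using an argument
of Brun and Hirschowitz \cite{BH} and the theorem of Brian\c con and
Iarrobino \cite{Br,Ia}. The proof given here does not use the flag
scheme or this description of the curves. We let $Z$ and $R$ move
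\emph{independently} on $F$ and write down the condition that the
relations among the equations of $C\cap F$ lift. This condition is
linear, and on those solutions which are curves the incidence
$Z\subset R$ holds automatically.

In section 2 we set up the linear system for one triple $\{Z,R,P\}$
(\ref{system}) and compare the number of unknowns with the number of
equations (\ref{count}). For a fixed triple in a plane, lifting
generators subject to their relations is the method of Chiarli, Greco
and Nagel \cite[\S 3]{CGN}. In section 3 we let the coefficients vary.
Krull's principal ideal theorem bounds the dimension of the solution
space from below, an elementary lemma (\ref{points}) bounds its fibres
over $R$ from above, and the two bounds leave a defect of at most
$h^1(\cO_R(Z+P-F))$ (Theorem \ref{main}). Such a comparison was made for
finite schemes on curves in \cite{AIK,BH}; the point here is that it can
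be made directly for the curves on $X$. The theorem of Nollet and
Schlesinger is the case of defect zero (\ref{NSthm}). An example of
theirs shows that the bound can be attained when it is positive.

\section{Ideals on a ribbon}

We work over an algebraically closed field $k$ of any characteristic.
Let $F$ be a smooth surface and let $X$ be a projective \emph{ribbon}
over $F$ \cite{BE}. This means that $F\subset X$ is defined by an ideal
$\cI_F$ of square zero which is invertible as an $\cO_F$-module; we also
denote it by $\cO_F(-F)$. Fix a very ample sheaf $\cO_X(1)$. A
\emph{curve} is a closed subscheme, possibly empty, which is of pure
dimension one and has no embedded points.

Any closed subscheme $C\subset X$ of dimension at most one determines an
effective divisor $P$, a finite subscheme $Z$ and a closed subscheme $R$
of $F$ by the formulas
\begin{equation}\label{triple}
\cI_{C\cap F,F}=\cI_{Z,F}(-P),\qquad
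\cI_{C,X}\cap\cI_F=\cI_{R,F}\,\cI_F .
\end{equation}
We call $\{Z,R,P\}$ the \emph{triple} of $C$. There is an exact sequence
\begin{equation}\label{residual}
0\ra\cO_R(-F)\ra\cO_C\ra\cO_{C\cap F}\ra0 .
\end{equation}
We need only the following part of \cite[\S2]{HS} and
\cite[Proposition 2.1]{NS}, and we recall its proof.

\begin{lemma}\label{incidence}
If $C$ is a curve, then $R$ is an effective divisor on $F$ and
$Z\subset R\subset P$.
\end{lemma}

\begin{proof}
By (\ref{residual}), $R$ is a curve on the smooth surface $F$, hence a
divisor. From $\cI_{C,X}\cI_F\subset\cI_{C,X}\cap\cI_F$ we get
$\cI_{Z,F}(-P)\subset\cI_{R,F}$, so $R\subset P$. The ideal
$\cL\subset\cO_C$ of $P$ has the subsheaf $\cO_R(-F)$, with quotient
$\cO_Z(-P)$. Thus $\cI_{R,X}\cL$ is a subsheaf of $\cO_C$ with finite
support, so it is zero. Hence $\cI_{R,X}$ annihilates $\cO_Z(-P)$, that
is, $Z\subset R$.
\end{proof}

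Now start instead with effective divisors $R\subset P$ on $F$ and an
\emph{arbitrary} finite subscheme $Z\subset F$, of length $z$. Put
$$
\cJ=\cI_{Z,F}(-P),\qquad \cM=\cO_R(-F),\qquad
\cA=\cO_X/\cI_{R,F}\,\cI_F .
$$
The kernel of $\cA\ra\cO_F$ is $\cM$. Let $\cG\subset\cA$ be the inverse
image of $\cJ$. Since $\cJ\subset\cI_{R,F}$ we have $\cI_F\cG=0$, so
\begin{equation}\label{extension}
0\ra\cM\ra\cG\ra\cJ\ra0
\end{equation}
is an exact sequence of $\cO_F$-modules. Choose a surjection
$\pi:\cE_0\ra\cG$, where $\cE_0$ is a finite direct sum of copies of
$\cO_F(-m)$. Let $\cE_1=\pi^{-1}(\cM)$ and let $e:\cE_1\ra\cM$ be the
restriction of $\pi$. Then
\begin{equation}\label{resolution}
0\ra\cE_1\ra\cE_0\ra\cJ\ra0
\end{equation}
is exact, and $\cE_1$ is locally free, being a second syzygy of
$\cO_F/\cJ$ on a smooth surface.

\begin{prop}\label{system}
The subschemes of $X$ with triple $\{Z,R,P\}$ correspond bijectively to
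the solutions $u\in\Hom(\cE_0,\cM)$ of the linear system
\begin{equation}\label{linear}
u|_{\cE_1}=e .
\end{equation}
\end{prop}

\begin{proof}
Conditions (\ref{triple}) say that $\cI_{C,X}$ is the inverse image of
an ideal of $\cA$ which is a complement to $\cM$ in $\cG$. These
complements are the kernels of the retractions $\rho:\cG\ra\cM$. Given
$\rho$, the map $u=\rho\pi$ satisfies (\ref{linear}). Conversely, a
solution $u$ vanishes on $\ker\pi\subset\cE_1$, so $u=\rho\pi$ for a
unique $\rho$, and $\rho$ is the identity on $\pi(\cE_1)=\cM$.
\end{proof}

Concretely, $\pi$ lifts a set of generators of $\cJ$ to $\cA$, the
unknown $u$ corrects the lifts, and (\ref{linear}) asks that the
corrected lifts $\pi-u$ satisfy all relations among the generators.

When $Z\subset R$ we write, as in \cite{NS},
$$
\cN=\cO_R(Z+P-F):=\sHom_{\cO_R}(\cI_{Z,R},\cO_R)\otimes\cO_F(P-F).
$$

\begin{prop}\label{count}
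Assume that $Z\subset R$ and $H^1(\cM(m))=0$. Then:
\begin{enumerate}
\item the solutions of $u|_{\cE_1}=0$ form a space isomorphic to
$H^0(\cN)$;
\item $H^1(\cE_i^\vee\otimes\cM)=0$ for $i=0,1$;
\item the numbers $n_i=\dim\Hom(\cE_i,\cM)$ satisfy
$n_0-n_1=\chi(\cN)-z$.
\end{enumerate}
\end{prop}

\begin{proof}
The kernel of the surjection $\cI_{Z,F}\otimes\cO_R\ra\cI_{Z,R}$ has
finite support, so it admits no nonzero map to $\cO_R$. Hence
$\sHom(\cJ,\cM)\cong\cN$, and (\ref{resolution}) gives an exact sequence
$$
0\ra\cN\ra\cE_0^\vee\otimes\cM\ra\cE_1^\vee\otimes\cM\ra\cQ\ra0,
\qquad \cQ=\sExt^1(\cJ,\cO_F)\otimes\cM .
$$
This proves (1). By duality on the smooth surface $F$, the sheaf
$\sExt^1(\cJ,\cO_F)\cong\sExt^2(\cO_Z(-P),\cO_F)$ is an $\cO_Z$-module
of length $z$. As $\cM$ is invertible on $R\supset Z$, the length of
$\cQ$ is also $z$. The functor $H^1$ is right exact on sheaves supported
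on $R$, and it vanishes on $\cE_0^\vee\otimes\cM$ and on $\cQ$. This
gives (2), and (3) follows by taking Euler characteristics.
\end{proof}

\section{Families}

We now let $Z$ and $R$ vary in the system (\ref{linear}) and estimate
the dimension of its space of solutions.

Let $H_r(F)$ be the Hilbert scheme of effective divisors on $F$ with
Hilbert polynomial $r$. Let $H_{z,r,p}$ be the locus, in the Hilbert
scheme of $X$, of curves for which $Z$ has length $z$ and $R,P$ have
Hilbert polynomials $r,p$. It is locally closed, and $C\mapsto R$ is a
morphism $H_{z,r,p}\ra H_r(F)$. Indeed, on the flattening stratum where
$C\cap F$ has Hilbert polynomial $p+z$, the residual curves form a flat
family by (\ref{residual}), and so do the line bundles
$\cO_F(-P)=\det\cI_{C\cap F,F}$; thus $H_{z,r,p}$ is open and closed in
that stratum. Our statements concern only its underlying reduced scheme.

Besides basic dimension theory, we use three standard facts.
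\begin{enumerate}
\item[(a)] The Hilbert scheme $\Hilb_z(F)$ of subschemes of length $z$
is smooth of dimension $2z$ \cite{Fo}.
\item[(b)] Let $\mathcal F$ be a coherent sheaf on $F\times S$, flat
over a variety $S$, whose fibre at $o\in S$ has no higher cohomology.
Then near $o$ its direct image on $S$ is free and commutes with base
change \cite[\S5]{Mu}.
\item[(c)] In a flat family of coherent sheaves on a projective scheme,
the members of pure dimension (without embedded points) form an open set
\cite[Proposition 2.3.1]{HL}.
\end{enumerate}

The next lemma is known, since it follows from \cite{Br,Ia}. Only an
inequality is needed, and this has a quick proof using the matrix
description of punctual schemes \cite{Na}. The count below is the easy
first step in the study of commuting nilpotent matrices; see
\cite{Ba,Pr}.

\begin{lemma}\label{points}
For any effective divisor $R\subset F$ we have $\dim\Hilb_z(R)\le z$.
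\end{lemma}

\begin{proof}
We first show that the subschemes of length $n\geq1$ supported at a
given point of $F$, that is, the ideals of colength $n$ in $k[[x,y]]$,
form a family of dimension at most $n-1$. Consider triples
$(\alpha,\beta,v)$, where $\alpha,\beta$ are commuting nilpotent
$n\times n$ matrices and $k[\alpha,\beta]v=k^n$. Sending a triple to the
ideal $\{f: f(\alpha,\beta)v=0\}$ is a morphism onto our family, and its
fibres are free $\mathrm{GL}_n$-orbits. The matrix $\alpha$ lies in one
of finitely many conjugacy classes. If the space of matrices commuting
with $\alpha$ has dimension $c$, then the class of $\alpha$ has
dimension $n^2-c$, while $\beta$ moves in dimension at most $c-1$
because the identity is not nilpotent. So the ideals move in dimension
at most $(n^2-c)+(c-1)+n-n^2=n-1$.

It follows that the subschemes of $R$ with lengths $\ell_1,\dots,\ell_j$
at $j$ variable distinct points move in dimension at most
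$j+\sum(\ell_i-1)=z$. There are finitely many choices for the $\ell_i$.
\end{proof}

\begin{thm}\label{main}
Let $C\in H_{z,r,p}$ have triple $\{Z,R,P\}$, and let $B\subset H_r(F)$
be any closed irreducible subvariety through $R$. There is a morphism
from an irreducible variety $V$ to $H_{z,r,p}$ whose image contains $C$,
such that the closure of the image of $V$ in $H_r(F)$ is a subvariety of
$B$ of codimension at most $h^1(\cO_R(Z+P-F))$.
\end{thm}

\begin{proof}
\emph{The equations.}
Let $S$ be an irreducible affine open neighbourhood of the point
$o=(Z,R)$ in $\Hilb_z(F)\times B$. By (a), $\dim S=2z+\dim B$. On
$F\times S$ we have the universal families $Z_S$ and $R_S$, and the
relative divisor $P_S=R_S+(P-R)\times S$. Define $\cJ_S$, $\cM_S$,
$\cA_S$ and $\cG_S$ as in section 2, and let $Y_S\subset F\times S$ be
defined by $\cJ_S$. The sheaf $\cO_{Y_S}$ is an extension of $\cO_{P_S}$
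by $\cO_{Z_S}(-P_S)$, and $\cA_S$ is an extension of $\cO_{F\times S}$
by $\cM_S$, so both are flat over $S$. Hence $\cJ_S$ and
$\cG_S=\ker(\cA_S\ra\cO_{Y_S})$ are flat and commute with base change.

Choose $m$ so large that $\cG_S(m)$ is globally generated and
$H^1(\cM_o(m))=0$. Choose $\pi:\cE_0\ra\cG_S$ and define $\cE_1$ and $e$
as before, now on $F\times S$. Since $\cJ_S$ is flat, $\cE_1$ is flat
and restricts on each fibre to the locally free sheaf in
(\ref{resolution}); so it is locally free. Lemma \ref{incidence} allows
us to apply Proposition \ref{count} at $o$, with $\cN=\cO_R(Z+P-F)$. By
(b), after shrinking $S$ the direct images of $\cE_i^\vee\otimes\cM_S$
are free of ranks $n_i$ and commute with base change. The system
(\ref{linear}) therefore takes the form
\begin{equation}\label{matrix}
A(s)\,u=e(s),\qquad (s,u)\in S\times\mathbb A^{n_0},
\end{equation}
where $A$ is an $n_1\times n_0$ matrix and $e$ is a vector, both with
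entries regular on $S$. Shrinking $S$ again, we may assume that
\begin{equation}\label{kernel}
\dim\ker A(s)\le\dim\ker A(o)=h^0(\cN)\quad\text{for all } s\in S .
\end{equation}

\emph{The lower bound.}
By Proposition \ref{system}, $C$ gives a solution $(o,u_0)$ of
(\ref{matrix}). Let $V$ be an irreducible component of the solution set
through this point, with its reduced structure. Krull's theorem and
Proposition \ref{count}(3) give
\begin{equation}\label{lower}
\dim V\ \ge\ \dim S+n_0-n_1\ =\ \dim B+z+\chi(\cN).
\end{equation}
As in the proof of Proposition \ref{system}, the tautological solution
on $V$ induces a retraction $\cG_V\ra\cM_V$. Its kernel defines a closed
subscheme $\cC\subset X\times V$ with an exact sequence
$$
0\ra\cM_V\ra\cO_{\cC}\ra\cO_{Y_V}\ra0 .
$$
Thus $\cC$ is flat over $V$. Its fibre at $(s,u)$ is the subscheme with
triple $\{Z_s,R_s,P_s\}$ that corresponds to $u$. The fibre at $(o,u_0)$
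is the curve $C$, so by (c) we may replace $V$ by a neighbourhood of
$(o,u_0)$ on which all fibres are curves. We obtain a morphism
$V\ra H_{z,r,p}$, whose composite with $H_{z,r,p}\ra H_r(F)$ is the
projection $V\ra B$.

\emph{The upper bound.}
By Lemma \ref{incidence}, $Z_s\subset R_s$ for every $(s,u)\in V$. So
the fibre of $V$ over a divisor $R'\in B$ maps into $\Hilb_z(R')$, and
by (\ref{kernel}) the fibres of this map have dimension at most
$h^0(\cN)$. By Lemma \ref{points}, every fibre of $V\ra B$ has dimension
at most $z+h^0(\cN)$. Subtracting from (\ref{lower}), we find that the
closure of the image of $V$ in $B$ has dimension at least
$\dim B-h^1(\cN)$.
\end{proof}

\begin{corollary}[Nollet--Schlesinger]\label{NSthm}
Assume that the triple of the curve $C\in H_{z,r,p}$ satisfies
$H^1(\cO_R(Z+P-F))=0$. For every irreducible component $B$ of $H_r(F)$
through $R$, some irreducible component $W$ of $H_{z,r,p}$ through $C$
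is mapped dominantly to $B$ by $H_{z,r,p}\ra H_r(F)$.
\end{corollary}

\begin{proof}
Take $V$ as in Theorem \ref{main}, so that $V\ra B$ is dominant, and let
$W$ be an irreducible component of $H_{z,r,p}$ containing the image of
$V$. Then $C\in W$. The closure of the image of $W$ in $H_r(F)$ is
irreducible and contains the component $B$, so it equals $B$.
\end{proof}

\begin{example}
Let $F\subset\mathbb P^3$ be a smooth quadric in characteristic
different from $2$, and let $X=2F$. Let $C\subset X$ be a general curve
of degree four and given genus which contains the first infinitesimal
neighbourhood of a line $L\subset F$ and is supported on $L$. Here
$R=P=2L$, and $Z$ is a divisor on $L$ of degree $z\ge1$. If $y$ and $f$
are local equations for $L$ in $F$ and for $Z$ in $L$, then $\cO_R(Z)$
is generated by $1$ and $y/f$. This gives an exact sequence
$$
0\ra\cO_L(z-2)\ra\cO_R(Z+P-F)\ra\cO_L(-2)\ra0,
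$$
so $h^1(\cO_R(Z+P-F))=1$. Take $B=|2L|\cong\mathbb P^2$. By
\cite[Example 3.11]{NS}, $C$ is not a limit of disjoint unions of two
double lines on $X$. Hence the image of $V$ in $B$ lies in the conic of
nonreduced divisors, and the bound of Theorem \ref{main} is attained.
\end{example}

\end{document}
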